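\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prob}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{constr}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\zp}{\mathcal Z_P}
\newcommand{\zk}{\mathcal Z_K}
\newcommand{\ko}{\Bbbk}
\newcommand{\bb}{\mathbf b}
\newcommand{\ee}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Link}{Link}
\DeclareMathOperator{\Mas}{Mas}

\begin{document}

\title[Massey products of large order]{Massey products of large order\\ and polytopes of small dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

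\begin{abstract}
We show that the order of a non-trivial Massey product in the cohomology of a moment-angle manifold $\zp$ is not limited by the dimension of the polytope $P$. For each $k\geq3$ we construct a flag $3$-polytope with $2k+2$ facets for which $H^*(\zp)$ has non-trivial Massey products of $3$-dimensional classes of all orders from $2$ to $k$. Here $\dim\zp=2k+5$, and no closed $2$-connected manifold of smaller dimension has a non-trivial $k$-fold product over a field. We obtain direct families $P^0\subset P^1\subset\ldots$ in which the order grows at any prescribed rate. For the nestohedra $P^n_{Mas}$ of Buchstaber and Limonchenko we prove that the maximal order is $2^{n-O(\log n)}$.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Golod~\cite{Go}, Massey products in Koszul homology have been a standard tool of local algebra. For a face ring, Koszul homology is the cohomology of a moment-angle complex $\zk$, see~\cite{TT}. When $K$ is the nerve complex of a simple polytope $P$, this space is a closed $2$-connected manifold $\zp$. One may therefore ask how large a polytope must be to carry a Massey product of a given order.

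The first non-trivial triple products in $H^*(\zk)$ are due to Baskakov~\cite{Bask}. Those of lowest degree were classified by Denham and Suciu~\cite{DS} and by Grbi\'c and Linton~\cite{GL1}. Among $3$-polytopes, Zhuravleva~\cite{Zh} found triple products for the whole Pogorelov class, and products of small order for the dodecahedron were examined in~\cite{BGLV}.

Products of arbitrary order first appeared in the papers of Limonchenko~\cite{L1,L3}, who obtained an $n$-fold product from an $n$-dimensional $2$-truncated cube $Q^n$ with $n(n+3)/2-1$ facets. Buchstaber and Limonchenko~\cite{BL} constructed a direct family of flag nestohedra $P^n_{Mas}$. Their main theorem provides, over $P^n_{Mas}$, strictly defined non-trivial products of $3$-dimensional classes of all orders $2\leq k\leq n$. Grbi\'c and Linton~\cite{GL2} gave general constructions based on joins and edge contractions, and obtained products of orders bounded by $n$ over the $n$-dimensional permutohedron and stellahedron. See~\cite{LM} for a survey and~\cite{Su,IN} for recent applications to Milnor fibres. In all constructions of products of unbounded order known to us, the dimension of the polytope is at least the order.

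Two kinds of products have to be distinguished. The ordinary Massey product is formed from all defining systems. The computation in~\cite[\S3]{L3}, on which~\cite{BL} relies, treats the entries of a defining system as homogeneous for the multigrading by vertices. We call the resulting subset the \emph{multigraded} product. The distinction matters: for even $n\geq4$ the ordinary $n$-fold product of the classes used in~\cite{L1,BL} contains zero (Remark~\ref{warning}). We therefore read the main theorem of~\cite{BL} as a statement on multigraded products, and we treat both kinds. Our results are as follows; all the classes multiplied are $3$-dimensional.

(1) For each $k\geq2$ there is a flag $3$-polytope $T_k$ with $2k+2$ facets which carries non-trivial ordinary products, as well as strictly defined non-trivial multigraded products, of all orders from $2$ to $k$ (Theorem~\ref{main3}). This is sharp: the maximal order over simple $3$-polytopes with $m\geq 6$ facets is exactly $\lfloor m/2\rfloor-1$ (Corollary~\ref{sharp}).

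(2) For any integers $k_n\geq3$, $n\geq3$, there is a geometric direct family of flag polytopes in which $P^n$ carries products of both kinds of all orders from $2$ to $k_n$ (Theorem~\ref{mainfamily}). The family of~\cite{BL} has $k_n=n$.

(3) The polytope $P^n_{Mas}$ itself carries non-trivial ordinary products of all orders up to $\binom{n-3}{\lfloor(n-3)/2\rfloor}+1$, and strictly defined non-trivial multigraded products of all orders up to $2^{\lfloor n/2\rfloor}-6$. The same holds for permutohedra and stellahedra (Theorem~\ref{mainnest}). Both numbers exceed $n$ for $n\geq8$, and the first is optimal up to a factor $O(\sqrt n)$.

The main difficulty is to control all defining systems at once. We add auxiliary summands to the classes being multiplied. They do not prevent the product from being defined, but they impose commutation relations on every defining system, and these relations propagate along the polytope. The mechanism is described in \S3, after the preliminaries of \S2. Results (1) and (2) are proved in \S4, and (3) in \S5. Open questions are collected in \S6.

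\section{Massey products: definitions and constructions}

The coefficient ring $\ko$ is a field or $\mathbb Z$. Let $K$ be a finite simplicial complex without ghost vertices, and let $K_J$ denote its full subcomplex on a vertex set $J$. We write $x\sim y$ when $x$ and $y$ are the two ends of an edge. Two distinct vertices with $x\not\sim y$ form a \emph{missing edge}.

For a simple $n$-polytope $P$ with $m$ facets we put $K_P=\partial P^*$. The manifold $\zp=\mathcal Z_{K_P}$ has dimension $m+n$. Truncating a face of codimension two amounts to subdividing an edge of $K_P$, and this preserves flagness. A polytope obtained from a cube by such truncations is a \emph{$2$-truncated cube}~\cite[\S1.6]{TT}.

Let $\Lambda$ be the exterior algebra on generators $u_x$ of degree $1$, indexed by the vertices, and let $\ko[K]$ be the face ring, with generators $v_x$ of degree $2$. Put
$$
\mathcal A(K)=\Lambda\otimes\ko[K],\quad du_x=v_x,\quad dv_x=0,\qquad R(K)=\mathcal A(K)/(v_x^2,\,u_xv_x).
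$$

\begin{theorem}[{\cite[\S\S3.2, 4.5]{TT}, \cite[Theorems 1.1, 2.1]{Fr}}]\label{model}
The projection $\mathcal A(K)\to R(K)$ is a quasi-isomorphism, and both algebras are connected to $C^*(\zk;\ko)$ by quasi-isomorphisms of differential graded algebras. The summand of $R(K)$ of multidegree $J$, spanned by the monomials $v_\tau u_{J\setminus\tau}$, is the augmented cochain complex of $K_J$ shifted by $|J|+1$. Here $v_\tau u_{J\setminus\tau}$ corresponds, up to sign, to the indicator cochain of the simplex $\tau$. In particular,
$$
H^p(\zk)\cong\bigoplus_J\widetilde H^{p-|J|-1}(K_J).
$$
\end{theorem}

Thus $H^3(\zk)$ has a basis $[xy]=[v_xu_y]=[v_yu_x]$ indexed by the missing edges. Our calculations in $R(K)$ use two rules: a product of two monomials is zero if they have a vertex in common, and it is zero if it contains $v_xv_y$ with $x\not\sim y$.

Quasi-isomorphisms preserve Massey products~\cite[Theorem 1.5]{May}, so either algebra may be used to compute them. We recall the definition for $3$-dimensional classes; the general one~\cite{Kr} differs in degrees and signs. Matrices have rows and columns $0,\ldots,k$. The matrix units are $E_{ij}$, and $E_i=E_{i-1,i}$. The $r$-th \emph{diagonal} consists of the positions $(i,i+r)$.

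\begin{definition}
A \emph{defining system} for $\alpha_1,\ldots,\alpha_k\in H^3(\zk)$ is a strictly upper triangular matrix $C=(c_{ij})$ such that $\deg c_{ij}=2(j-i)+1$, the entry $c_{i-1,i}$ is a cocycle representing $\alpha_i$, and
$$
dC+C^2=\omega(C)E_{0k}
$$
for some element $\omega(C)$. The \emph{Massey product} $\langle\alpha_1,\ldots,\alpha_k\rangle\subset H^{2k+2}(\zk)$ is the set of all classes $[\omega(C)]$.

Suppose that $\alpha_p=[x_py_p]$ for pairwise disjoint missing edges $J_p=\{x_p,y_p\}$. The \emph{multigraded product} is the subset given by those $C$ in which each $c_{ij}$ has multidegree $J_{i+1}\cup\ldots\cup J_j$.

A product of either kind is \emph{defined} if it is non-empty, \emph{non-trivial} if it is defined and does not contain $0$, and \emph{strictly defined} if it has exactly one element.
\end{definition}

The entry $c_{0k}$ is arbitrary, and varying it changes $\omega(C)$ by an arbitrary coboundary. Without the word ``multigraded'', a Massey product always means the ordinary one.

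\begin{remark}\label{retract}
For a full subcomplex $K_I$, the space $\mathcal Z_{K_I}$ is a retract of $\zk$, and $R(K_I)$ is a retract of $R(K)$, see~\cite[\S2]{BL}. Defining systems can be transported in both directions. Hence, for classes pulled back from $\mathcal Z_{K_I}$, restriction maps their product in $H^*(\zk)$ onto their product in $H^*(\mathcal Z_{K_I})$. This holds for both kinds of products.
\end{remark}

\begin{constr}\label{standard}
Let $k\geq2$, and let $x_1,\ldots,x_k,y_1,\ldots,y_k$ be distinct vertices such that
\begin{itemize}
\item[(L1)] $x_1\sim y_k$, and $x_p\not\sim y_q$ for all other pairs $p\leq q$.
\end{itemize}
Consider the following elements of $R(K)$:
$$
b_p=v_{y_p}u_{x_p},\qquad b'_p=v_{x_p}u_{y_p},\qquad e_p=u_{x_p}u_{y_p},\qquad de_p=b'_p-b_p.
$$
Put $\bb=\sum b_pE_p$, $\bb'=\sum b'_pE_p$, $\ee=\sum e_pE_p$ and $U=(1-\ee)^{-1}$. The matrix $C_0=\bb'U$ has entries $c_{ij}=b'_{i+1}e_{i+2}\cdots e_j$. We have $dU=U(\bb'-\bb)U$, and $b'_pb_q=0$ for $p<q$ unless $(p,q)=(1,k)$. Therefore
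\begin{equation}\label{C0}
dC_0+C_0^2=\bb'U\bb U=\omega_0E_{0k},\qquad \omega_0=b'_1e_2\cdots e_{k-1}b_k .
\end{equation}
We call our vertices a \emph{$k$-ladder} if, in addition,
\begin{itemize}
\item[(L2)] $x_p\sim x_{p+1}$, $y_p\sim y_{p+1}$ and $y_p\sim x_{p+1}$ for $1\leq p<k$.
\end{itemize}
\end{constr}

The graph of Limonchenko~\cite{L1}, used for both $Q^k$ and $P^k_{Mas}$, is the ladder with all the edges that (L1) permits. The next statement is an instance of his criterion~\cite[Lemma 3.3]{L3}. What matters for us is that the edges it requires form a planar graph.

\begin{propos}\label{ladder}
For any $k$-ladder, the multigraded product of the classes $[x_1y_1],\ldots,[x_ky_k]$ is strictly defined and non-trivial.
\end{propos}
\begin{proof}
By~\eqref{C0} the product contains $[\omega_0]$. Up to sign, $\omega_0$ is the indicator cochain of the edge $x_1y_k$. It takes the value $\pm1$ on the cycle $x_1,x_2,y_1,y_2,\ldots,y_k$, so $[\omega_0]\neq0$.

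Let $C$ be a multigraded defining system which agrees with $C_0$ on the diagonals $1,\ldots,r-1$, where $1\leq r<k$. The entries on the $r$-th diagonal of $C_0-C$ are $0$-cocycles of the complexes $K_{J_{i+1}\cup\ldots\cup J_{i+r}}$. They are coboundaries: for $r=1$ by definition, and for $r\geq2$ because these complexes are connected by (L2). Write this diagonal as $dQ$, with the entries of $Q$ in the same multidegrees, and put $G=1+Q$. Replacing $C$ by $G^{-1}CG+G^{-1}dG$ conjugates $dC+C^2$ by $G$, and so does not change $\omega(C)$. The new system agrees with $C_0$ on the diagonals $1,\ldots,r$. By induction, $[\omega(C)]=[\omega_0]$.
\end{proof}

\begin{remark}\label{warning}
If $k=2l\geq4$, the ordinary product of the same classes contains zero. Indeed,
$$
z=v_{x_1}u_{y_1}\cdots u_{y_{k-1}},\qquad w=v_{y_k}u_{x_2}\cdots u_{x_k}
$$
are cocycles of degree $2l+1$, and $zw=\pm\omega_0$. The entries of $C_0$ satisfy $zc_{lj}=0$ and $c_{il}w=0$, because the factors share the vertices $y_{l+1}$ and $x_l$ respectively. Hence, for a suitable sign, $C_0+zE_{0l}\pm wE_{lk}$ is a defining system with $\omega=0$.
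\end{remark}

Our upper bounds come from a standard count of degrees.

\begin{propos}\label{upper}
Let $M$ be a closed $2$-connected manifold and let $\ko$ be a field. If $H^*(M)$ has a non-trivial Massey product of $k\geq3$ classes of positive degree, then $\dim M\geq2k+5$.
\end{propos}
\begin{proof}
If $\alpha_p=0$, then replacing all $c_{ij}$ with $i<p\leq j$ by zero gives a defining system with $\omega=0$. So all $\alpha_p$ are non-zero and have degree at least $3$, and the product has degree $N\geq2k+2$.

Since $k\geq3$, any cocycle $z$ of the appropriate degree may be added to $c_{1k}$, and this changes $[\omega]$ by $\pm\alpha_1[z]$. If $N=\dim M$, Poincar\'e duality allows us to reach zero in this way. The cohomology in degrees $\dim M-1$ and $\dim M-2$ vanishes. Hence $N\leq\dim M-3$.
\end{proof}

\section{Defining systems and their curvature}

Following Babenko and Taimanov~\cite{BaTa}, we regard a defining system as a formal connection. We split its curvature into components indexed by pairs of vertices. The operators $D_x$ below are modelled on the generators of the loop homology of the Davis--Januszkiewicz space, which anticommute along edges~\cite{PR}.

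\begin{constr}
Let $C$ be any defining system in $\mathcal A(K)$ for $\alpha_1,\ldots,\alpha_k\in H^3(\zk)$. We have $d=\sum v_x\partial_x$, where $\partial_x=\partial/\partial u_x$ is the odd derivation of $\Lambda$. Decompose $C=C^{(0)}+C^{(1)}+\ldots$ according to the polynomial degree in the variables $v_x$.

We claim that $c^{(0)}_{ij}=0$ for $(i,j)\neq(0,k)$. By induction on $j-i$, the linear part of the defining equation gives $dc^{(0)}_{ij}=0$, and $d$ is injective on elements of $\Lambda$ of positive degree. The entry $c_{0k}$ does not occur in $C^2$. So the quadratic part of $dC+C^2$ is $dC^{(1)}+(C^{(1)})^2$.

Write $C^{(1)}=\sum v_xA_x$, where the $(i,j)$ entry of $A_x$ lies in $\Lambda^{2(j-i)-1}$. For any two distinct vertices put
$$
F_{xy}=\partial_xA_y+\partial_yA_x+A_xA_y+A_yA_x .
$$
This is a strictly upper triangular matrix with even entries. If $x\sim y$, comparing the coefficients of $v_xv_y$ gives
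\begin{equation}\label{edge}
F_{xy}=\omega_{xy}E_{0k},
\end{equation}
where $\omega_{xy}\in\Lambda$ is the coefficient of $v_xv_y$ in $\omega(C)$.

If $xy$ is a missing edge, then the $(i-1,i)$ entry of $F_{xy}$ is the sum of the coefficients of $v_xu_y$ and $v_yu_x$ in $c_{i-1,i}$. This is the coefficient $\sigma_i$ of $[xy]$ in $\alpha_i$. We call
$$
\sigma(x,y)=(\sigma_1,\ldots,\sigma_k)\in\ko^k
$$
the \emph{symbol} of $xy$; it does not depend on $C$. Let $\eps_1,\ldots,\eps_k$ be the standard basis of $\ko^k$, and let $\one=\eps_1+\ldots+\eps_k$.

Let $N^r$ be the set of matrices over $\Lambda$ supported on the diagonals $r,r+1,\ldots$, so that $N^{k+1}=0$. The \emph{depth} $\nu(x,y)\geq 1$ is the supremum of those $r$ for which $F_{xy}\in N^r$. By~\eqref{edge}, every edge has depth at least $k$, and infinite depth if $\omega(C)=0$.
\end{constr}

For a matrix $X$ whose entries all have parity $|X|$, put
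$$
\nabla_xX=\partial_xX+A_xX-(-1)^{|X|}XA_x .
$$
The operator $\nabla_x$ preserves $N^r$ and acts as $\partial_x$ on $N^r/N^{r+1}$.

\begin{lemma}
For any four distinct vertices $z,w,x,y$ one has
\begin{equation}\label{square}
[F_{zw},F_{xy}]=\nabla_x(\nabla_zF_{wy}+\nabla_wF_{zy})+\nabla_y(\nabla_zF_{wx}+\nabla_wF_{zx}).
\end{equation}
\end{lemma}
\begin{proof}
Consider the odd operators $D_x=\partial_x+A_x$ on columns with entries in $\Lambda$. Then $D_xD_y+D_yD_x$ is multiplication by $F_{xy}$, and $\nabla_x$ is the graded commutator with $D_x$. The graded Jacobi identity gives
$$
[F_{xy},F_{zw}]=\nabla_x\nabla_yF_{zw}+\nabla_y\nabla_xF_{zw},\qquad
\nabla_yF_{zw}=-\nabla_zF_{wy}-\nabla_wF_{zy}.
$$
Substitute the second formula, and its analogue for $x$, into the first.
\end{proof}

The next lemma is our main tool. It deduces that a pair of vertices has large depth from information about the symbols and about neighbouring pairs.

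\begin{lemma}\label{propagate}
Let $z\neq w$ be vertices and let $2\leq r\leq k+1$. Let $\mathcal E$ be a set of missing edges disjoint from $\{z,w\}$ such that
\begin{itemize}
\item[(1)] $\nu(z,x)\geq r$ and $\nu(w,x)\geq r$ for every end $x$ of a member of $\mathcal E$;
\item[(2)] the $\ko$-span of the symbols of $\mathcal E$ contains $\one$ and at least one of $\eps_1$, $\eps_{r-1}$.
\end{itemize}
Then $\nu(z,w)\geq r-1$.
\end{lemma}
\begin{proof}
Suppose that $j=\nu(z,w)\leq r-2$, and let $\xi_i$ be the $(i,i+j)$ entry of $F_{zw}$, where $0\leq i\leq k-j$. By (1) and~\eqref{square}, $[F_{zw},F_{xy}]\in N^r\subset N^{j+2}$ for every $xy\in\mathcal E$. The vanishing of the $(j+1)$-st diagonal of this commutator means that
$$
\xi_i\,\sigma_{i+j+1}=\sigma_{i+1}\,\xi_{i+1},\qquad 0\leq i\leq k-j-1,
$$
for $\sigma=\sigma(x,y)$. By linearity the same holds for every $\sigma$ in the span.

Taking $\sigma=\one$ shows that all the $\xi_i$ are equal. Taking $\sigma=\eps_1$ and $i=0$ gives $\xi_1=0$. Taking $\sigma=\eps_{r-1}$ and $i=r-2-j$ gives $\xi_i=0$. In either case all the $\xi_i$ vanish, contrary to the choice of $j$.
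\end{proof}

\section{Three-dimensional polytopes and direct families}

\begin{constr}\label{sphere}
Let $\Sigma_2$ be the boundary of the octahedron with missing edges $x_1y_1$, $x_2y_2$, $sx_3$. To pass from $\Sigma_k$ to $\Sigma_{k+1}$, subdivide the edge $x_1y_k$ by a new vertex $x_{k+2}$, and then the edge $sx_{k+2}$ by a new vertex $y_{k+1}$. Thus $\Sigma_k$ is the nerve complex of a $3$-dimensional $2$-truncated cube $T_k$ with $2k+2$ facets.

The vertices of $\Sigma_k$ are $s,x_1,\ldots,x_{k+1},y_1,\ldots,y_k$, and its $6k$ edges are
\begin{equation}\label{edges}
\begin{gathered}
x_{p+1}x_{p+2},\quad y_py_{p+1},\quad y_px_{p+2}\qquad(1\leq p<k),\\
y_px_{p+1},\quad x_1x_{p+1},\quad sy_p\qquad(1\leq p\leq k),\\
x_1y_k,\quad sx_1,\quad sx_2 .
\end{gathered}
\end{equation}
This follows by induction, since the links of the two subdivided edges consist of the vertices $x_{k+1},s$ and $x_1,y_k$ respectively.

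A \emph{$k$-frame} in a flag complex $K$ is a set of $2k+2$ vertices, labelled as above, which span exactly the edges~\eqref{edges}, except that $sx_2$ may be absent. For a $k$-frame put
\begin{equation}\label{classes}
\begin{gathered}
\alpha_1=[x_1y_1]+\sum_{q=4}^{k+1}[sx_q],\qquad
\alpha_2=\sum_{p=2}^k[x_py_p],\\
\alpha_3=\ldots=\alpha_k=\sum_{p=3}^k[x_py_p].
\end{gathered}
\end{equation}
The set $J=\{x_1,\ldots,x_k,y_1,\ldots,y_k\}$ is a $k$-ladder. The complex $K_J$ is obtained from the $2$-sphere $\Sigma_k$ by deleting the non-adjacent vertices $s$ and $x_{k+1}$. By Alexander duality, $\widetilde H^1(K_J)\cong\ko$.
\end{constr}

\begin{lemma}\label{defined}
For any $k$-frame, the Massey product of the classes~\eqref{classes} is defined.
\end{lemma}
\begin{proof}
We work in $R(K)$, with the notation of Construction~\ref{standard}. Since $\alpha_3=\ldots=\alpha_k$, the equations can be written in terms of a twisted differential, as in~\cite{AS}. Put
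$$
b=\sum_{p=3}^kb_p,\qquad h_j=e_2\cdots e_{j-1}b_j,\qquad h=\sum_{j=2}^kh_j .
$$
The vertices $y_1,\ldots,y_k$ form an induced path. Together with (L1), this gives $dh_{j+1}=-h_jb_{j+1}=-h_jb$ for $2\leq j<k$, and $h_kb=0$. Thus
\begin{equation}\label{twisted}
dh+hb=0 .
\end{equation}
Define the rows $1,\ldots,k$ of $C$ by
$$
c_{12}=h_2+b,\qquad c_{1j}=h_j\quad(j\geq3),\qquad c_{i,i+1}=b\quad(i\geq2),
$$
with all other entries zero. By~\eqref{twisted} and $b^2=0$, these rows of $dC+C^2$ vanish.

For $f=f_1+f_2+\ldots$ with $\deg f_j=2j+1$, put
$$
\Phi(f)=df+fb+f_1h .
$$
If $c_{0j}=f_j$, then the $(0,j)$ entry of $dC+C^2$ is the component of $\Phi(f)$ of degree $2j+2$. So we need an $f$ such that $f_1$ represents $\alpha_1$ and $\Phi(f)$ vanishes in degrees less than $2k+2$. As $\Phi$ is linear, we may treat the summands of $\alpha_1$ separately.

\emph{The summand $[x_1y_1]$.} Take $f=b_1+e_1h$. Since $b_1b=0$, equation~\eqref{twisted} gives
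$$
\Phi(f)=(b'_1-b_1)h+b_1h=b'_1h_k,
$$
which has degree $2k+2$.

\emph{A summand $[sx_q]$, where $4\leq q\leq k+1$.} Put $t=v_{x_q}u_s$. Among the $y_p$, the vertex $x_q$ is adjacent only to $y_{q-2}$ and $y_{q-1}$. It is not adjacent to $x_2,\ldots,x_{q-2}$. Hence $f'=te_2\cdots e_{q-2}$ satisfies $df'=th_{q-2}$ and $f'b=th_{q-1}$, so that
$$
df'+f'b=th .
$$
Note that $\deg f'\geq5$. It remains to find $f''$ with $f''_1=t$ and $df''+f''b=0$, for then $\Phi(f''-f')=0$.

Put
$$
b^*=\sum_{3\leq p<q}b'_p+\sum_{q\leq p\leq k}b_p,\qquad \Pi=\prod_{3\leq p<q}(1-e_p),
$$
$$
\theta_q=t,\qquad \theta_j=u_su_{x_q}b'_j\prod_{j<p<q}(-e_p)\quad(3\leq j<q).
$$
The vertices $x_3,\ldots,x_q$ form an induced path. None of them is adjacent to $s$, and $x_j\not\sim y_p$ for $3\leq j\leq p$. It follows that $d\theta_q=0$, $\theta_3b^*=0$, and
$$
d\theta_{j}=-\theta_{j+1}b'_{j}=-\theta_{j+1}b^*\qquad(3\leq j<q).
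$$
So $\theta=\theta_3+\ldots+\theta_q$ satisfies $d\theta=-\theta b^*$. Since $e_p\,de_p=0$, we also have $d\Pi=-\Pi(b^*-b)$. The element $\theta$ is odd, whence
$$
d(\theta\Pi)=-\theta b^*\Pi+\theta\Pi(b^*-b)=-\theta\Pi b .
$$
Thus $f''=\theta\Pi$ has the required properties.
\end{proof}

\begin{lemma}\label{nonzero}
For any $k$-frame, all elements of the Massey product of the classes~\eqref{classes} have the same component in $\widetilde H^1(K_J)\cong\ko$, and this component is a generator.
\end{lemma}
\begin{proof}
Let $C$ be any defining system in $\mathcal A(K)$. By~\eqref{classes}, $\sigma(x_1,y_1)=\eps_1$, $\sigma(x_2,y_2)=\eps_2$, and
$$
\sigma(x_p,y_p)=\one-\eps_1,\qquad \sigma(s,x_{p+1})=\eps_1\qquad(3\leq p\leq k).
$$

We first show, by descending induction, that $\nu(x_1,y_p)\geq p$ for all $p$. For $p=k$ this holds because $x_1\sim y_k$, and for $p=1$ it is automatic. Suppose that it holds for some $p\geq3$. Apply Lemma~\ref{propagate} with
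$$
\{z,w\}=\{x_1,y_{p-1}\},\qquad r=p,\qquad \mathcal E=\{x_py_p,\ sx_{p+1}\}.
$$
One of the eight pairs in condition (1) is $x_1y_p$, and the other seven are edges by~\eqref{edges}. Hence $\nu(x_1,y_{p-1})\geq p-1$.

Let $\varphi_p$ be the $(0,p)$ entry of $F_{x_1y_p}$, so that $\varphi_1=1$. For $2\leq p\leq k$, consider the $(0,p)$ entry of~\eqref{square} with $(z,w,x,y)=(x_1,y_{p-1},x_p,y_p)$. We have $F_{x_1y_{p-1}}\in N^{p-1}$, and the symbol of $x_py_p$ has $\sigma_1=0$ and $\sigma_p=1$. So the entry on the left is $\varphi_{p-1}$. Using~\eqref{edge} on the right, we obtain
$$
\varphi_{p-1}=\partial_{x_p}\partial_{y_{p-1}}\varphi_p\quad(2\leq p<k),\qquad \varphi_{k-1}=\lambda(\omega(C)),
$$
where
$$
\lambda(\omega)=\partial_{x_k}(\partial_{x_1}\omega_{y_{k-1}y_k}+\partial_{y_{k-1}}\omega_{x_1y_k})
+\partial_{y_k}(\partial_{x_1}\omega_{y_{k-1}x_k}+\partial_{y_{k-1}}\omega_{x_1x_k}).
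$$
Define a linear form on $\mathcal A^{2k+2}(K)$, independent of $C$, by
$$
\zeta(\omega)=(\partial_{x_2}\partial_{y_1})\cdots(\partial_{x_{k-1}}\partial_{y_{k-2}})\,\lambda(\omega)\in\ko .
$$
We have shown that $\zeta(\omega(C))=1$ for every defining system $C$. Such systems exist by Lemma~\ref{defined}, and varying $c_{0k}$ shows that $\zeta$ vanishes on coboundaries. Moreover, $\zeta(\omega)$ depends only on the component of $\omega$ of multidegree $J$. So $\zeta$ induces a surjection $\widetilde H^1(K_J)\to\ko$, which must be an isomorphism. The statement follows.
\end{proof}

\begin{theorem}\label{main3}
Let $k\geq2$, and let $P=T_k$ be the flag $3$-polytope with $2k+2$ facets from Construction~\ref{sphere}. For every $2\leq l\leq k$, the ring $H^*(\zp;\ko)$ contains
\begin{itemize}
\item[(a)] a non-trivial $l$-fold Massey product of $3$-dimensional classes, all of whose elements have the same non-zero component in a certain multidegree;
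\item[(b)] a strictly defined non-trivial multigraded $l$-fold product of $3$-dimensional classes.
\end{itemize}
\end{theorem}
\begin{proof}
By~\eqref{edges}, the vertices
$$
s,\quad x_1,\quad x_{k-l+2},\ldots,x_{k+1},\quad y_{k-l+1},\ldots,y_k
$$
form an $l$-frame in $\Sigma_k$. Lemmas~\ref{defined} and~\ref{nonzero} give (a). An $l$-frame contains an $l$-ladder, so Proposition~\ref{ladder} gives (b).
\end{proof}

\begin{coro}\label{sharp}
Let $\ko$ be a field, and consider Massey products of classes of positive degree.
\begin{itemize}
\item[(1)] For $m\geq6$, the largest order of a non-trivial product in $H^*(\zp)$, over all simple $3$-polytopes $P$ with $m$ facets, is $\lfloor m/2\rfloor-1$.
\item[(2)] For $k\geq3$, the least dimension of a moment-angle manifold with a non-trivial $k$-fold product is $2k+5$. This is also the least dimension of a closed $2$-connected manifold with such a product.
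\end{itemize}
\end{coro}
\begin{proof}
The bounds follow from Proposition~\ref{upper}, since $\dim\zp=m+3$ in (1). They are attained by $T_k$, except in (1) with $m=2k+3$. In that case subdivide the edge $sx_2$ of $\Sigma_k$; the old vertices still form a $k$-frame.
\end{proof}

The dimension of the polytope cannot be lowered either. The moment-angle manifold of a polygon is a sphere or a connected sum of products of two spheres~\cite[\S4.6]{TT}, and so it is rationally formal.

We now pass to families. Suppose that $\dim P^n=n$, that $P^{n-1}$ is a facet of $P^n$, and that the corresponding vertex link $K_{P^{n-1}}$ is a full subcomplex of $K_{P^n}$, for all $n$. Then $\{P^n\}$ is a \emph{geometric direct family} in the sense of~\cite[\S3]{BL}. For flag polytopes the last condition is automatic, because all links in a flag complex are full.

\begin{theorem}\label{mainfamily}
Let $k_3,k_4,\ldots$ be arbitrary integers, each at least $3$. There is a geometric direct family of $2$-truncated cubes $P^0\subset P^1\subset\ldots$ such that, for all $n\geq3$ and $2\leq l\leq k_n$, statements {\rm(a)} and {\rm(b)} of Theorem~\ref{main3} hold for $P=P^n$. Each $\mathcal Z_{P^n}$ is a retract of $\mathcal Z_{P^{n+1}}$, and each of these products is the image under restriction of a product of the same kind in $H^*(\mathcal Z_{P^{n+1}})$.
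\end{theorem}
\begin{proof}
Begin with a point, a segment, a square and $P^3=T_{k_3}$. The facet $y_{k_3}$ of $P^3$ is a quadrangle.

Let $n\geq4$ and $L=K_{P^{n-1}}$. Write $S(z,w)$ for the complex consisting of two points $z,w$. Choose a simplex $\{z_1,\ldots,z_{n-2}\}\in L$; its link is some $S(z',z'')$. The nerve complex of the prism over $P^{n-1}$ is $L*S(o,o')$. In it, subdivide the edge $oz_1$ by a vertex $t_1$, and then the edge $t_1z_2$ by a vertex $t_2$. The link of $t_2$ is
$$
S(t_1,z_2)*S(o,z_1)*\Link_L\{z_1,z_2\}.
$$
Therefore the link of the simplex $\rho=\{t_2,z_3,\ldots,z_{n-2}\}$ is the octahedral sphere $S(t_1,z_2)*S(o,z_1)*S(z',z'')$.

Identify this sphere with $\Sigma_2$ so that $y_2=o$. In the ambient complex, perform the edge subdivisions that turn $\Sigma_2$ into $\Sigma_{k_n}$. The result is the nerve complex of a $2$-truncated cube $P^n$, in which the link of $\rho$ is $\Sigma_{k_n}$. This link is a full subcomplex, so $K_{P^n}$ contains an $l$-frame for each $2\leq l\leq k_n$. This gives (a) and (b).

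Every subdivided edge contains $o$ or a new vertex. By induction, none of these vertices is adjacent to $o'$, so the link of $o'$ remains equal to $L$. Thus $P^{n-1}$ is a facet of $P^n$. The last assertion follows from Remark~\ref{retract}, as frames in $K_{P^n}$ are also frames in $K_{P^{n+1}}$.
\end{proof}

\section{Nestohedra and Massey products of exponential order}

Let $B$ be a connected building set on $[n+1]$ and let $P_B$ be its nestohedron. The vertices of $K_{P_B}$ are the members of $B$ other than $[n+1]$. Two of them are adjacent if and only if either one contains the other, or they are disjoint and their union is not in $B$, see~\cite[Theorem 1.5.13]{TT}.

The polytope $P^n_{Mas}$ of~\cite[\S4]{BL} corresponds to the building set $B_n$ which consists of the singletons and the sets
$$
\{1\}\cup I,\quad I\subseteq\{3,\ldots,n\},\qquad\quad \{1,2\}\cup I,\quad I\subseteq\{3,\ldots,n+1\}.
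$$
It has $3\cdot2^{n-2}+n-1$ facets.

In this section $B$ is any building set on $[n+1]$ containing $B_n$, and $K=K_{P_B}$. This includes the permutohedron and the stellahedron with centre $1$. We need two facts about $K$. First, two vertices containing $1$ are adjacent if and only if they are comparable by inclusion. Second, such a vertex $X$ is adjacent to $\{2\}$ if and only if $2\in X$, since $X\cup\{2\}\in B_n$.

\begin{lemma}\label{nestordinary}
If $n\geq5$ and $2\leq k\leq\binom{n-3}{\lfloor(n-3)/2\rfloor}+1$, then $H^*(\zk)$ has a non-trivial $k$-fold Massey product of $3$-dimensional classes.
\end{lemma}
\begin{proof}
Let $M=\{4,\ldots,n\}$, and choose distinct subsets $I_1,\ldots,I_{k-1}\subset M$ of cardinality $\lfloor(n-3)/2\rfloor$. Consider the vertices
\begin{gather*}
y_p=\{1\}\cup I_p,\qquad x_{p+1}=\{1,2,n+1\}\cup I_p\qquad(1\leq p<k),\\
x_1=\{2\},\qquad y_k=\{1,2,3\}\cup I_{k-1},\\
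s=\{1,2\}\cup M,\qquad s'=\{1,2,n+1\}\cup M,\qquad g=\{1,3\}\cup M .
\end{gather*}
The two facts above give the following.
\begin{itemize}
\item[(i)] $x_1$ is adjacent to $s,x_2,\ldots,x_k,y_k$ and to none of $y_1,\ldots,y_{k-1}$.
\item[(ii)] For $q\geq2$, we have $x_q\sim y_p$ if and only if $p=q-1$. Also $y_{k-1}\sim y_k$.
\item[(iii)] The vertices $s,x_2,\ldots,x_k$ are pairwise non-adjacent.
\item[(iv)] Each of $s,s',g$ is adjacent to $y_1,\ldots,y_{k-1}$. The vertex $g$ is adjacent to none of $s,s',x_1,\ldots,x_k$.
\end{itemize}
In particular, (L1) holds. With $\delta_{i1}$ the Kronecker delta, put
$$
\alpha_i=[x_iy_i]+\sum_{2\leq q\leq k,\ q\neq i}[sx_q]+[gs]+\delta_{i1}[gs'],\qquad 1\leq i\leq k .
$$

\emph{The product is defined.} Consider the matrices of cocycles in $R(K)$
$$
\Gamma=\sum_{i=1}^k\ \sum_{2\leq q\leq k,\ q\neq i}v_{x_q}u_sE_i,\qquad
\Delta=v_gu_{s'}E_1+\sum_{i=1}^kv_gu_sE_i .
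$$
In the notation of Construction~\ref{standard}, we have $\bb\Gamma=0$ by (ii) and $\Gamma\bb'=0$ by (iii). Hence $X=(1-\ee)\Gamma$ satisfies
$$
dX+C_0X+XC_0=(\bb-\bb')\Gamma+\bb'\Gamma+(1-\ee)\Gamma\bb'U=0 .
$$
Also $X^2=0$, since $u_s^2=0$. The entries of $C_0+X$ lie in the ideal generated by $v_{x_1},\ldots,v_{x_k}$, which is annihilated by $v_g$ in view of (iv), and $\Delta^2=0$. By~\eqref{C0}, the matrix $C_0+X+\Delta$ is a defining system for $\alpha_1,\ldots,\alpha_k$.

\emph{The product does not contain zero.} Otherwise there is a defining system $C$ in $\mathcal A(K)$ with $\omega(C)=0$, and for it all edges have infinite depth. The missing edges $gs$ and $gs'$ have symbols $\one$ and $\eps_1$. By (iv) and Lemma~\ref{propagate} with $r=k+1$, we get $\nu(y_{p-1},y_p)\geq k$ for $2\leq p<k$. Since $y_{k-1}\sim y_k$, it follows that
\begin{equation}\label{virtual}
\nu(y_{p-1},y_p)\geq p+1\qquad(2\leq p\leq k).
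\end{equation}

We claim that $\nu(x_1,y_p)\geq p+1$ for all $p$. This is true for $p=k$, as $x_1\sim y_k$. Suppose that it is true for some $p\geq2$. Apply Lemma~\ref{propagate} with
$$
\{z,w\}=\{x_1,y_{p-1}\},\qquad r=p+1,\qquad \mathcal E=\{x_py_p,\ sx_p\}.
$$
The two symbols are $\eps_p$ and $\one-\eps_p$. The pairs in condition (1) are $x_1y_p$, the pair in~\eqref{virtual}, and four edges. Hence $\nu(x_1,y_{p-1})\geq p$, and the claim follows.

For $p=1$ the claim says that the first diagonal of $F_{x_1y_1}$ is zero. This contradicts $\sigma(x_1,y_1)=\eps_1$.
\end{proof}

\begin{lemma}\label{nestladder}
If $2\leq k\leq2^{\lfloor n/2\rfloor}-6$, then $K$ contains a $k$-ladder.
\end{lemma}
\begin{proof}
We denote the vertex $\{1,2\}\cup I$, where $I\subsetneq\{3,\ldots,n+1\}$, simply by $I$. Put $r=\lfloor n/2\rfloor-1$ and $l=\lceil k/2\rceil\leq2^r-3$. In $\{3,\ldots,n+1\}$ choose disjoint $r$-element sets $V,W$ and one more element $a$.

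Encode the subsets of $V$, and those of $W$, by the integers $0,\ldots,2^r-1$ through binary expansion. Let $V_i\subset V$ have code $l+2-i$ for $1\leq i\leq l$, and let $W_i\subset W$ have code $i$ for $1\leq i<l$. These subsets are non-empty and proper. For $i<j$ we have $V_i\not\subseteq V_j$ and $W_j\not\subseteq W_i$. If $l\geq2$, then $V_l\subset V_{l-1}$.

Consider the pairs of vertices
$$
\pi_i=(V_i\cup W\cup\{a\},\ V_i),\qquad \pi'_i=(W_i,\ V\cup W_i).
$$
Form the list $\pi_1,\pi'_1,\pi_2,\ldots,\pi'_{l-1},\pi_l$, omitting $\pi'_{l-1}$ if $k$ is odd. It has $k-1$ terms; call the $p$-th term $(y_p,x_{p+1})$. Put $x_1=V\cup\{a\}$ and $y_k=\{a\}$.

The two sets in each pair are comparable. For consecutive pairs, the first sets are comparable, and so are the second sets. Also $x_2\subset x_1$ and $y_k\subset y_{k-1}$. This is (L2).

The second set of any pair is incomparable with $\{a\}$ and with the first set of every later pair. The set $x_1$ contains $y_k$ and is incomparable with all the first sets. This is (L1).
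\end{proof}

As in~\cite[\S7]{BL}, let $\Mas(X)$ be the largest order of a non-trivial Massey product of classes of positive degree in $H^*(X;\mathbb Q)$.

\begin{theorem}\label{mainnest}
Let $n\geq5$, and let $P$ be $P^n_{Mas}$, the $n$-dimensional stellahedron or the $n$-dimensional permutohedron. Then $H^*(\zp;\ko)$ contains
\begin{itemize}
\item[(a)] non-trivial Massey products of $3$-dimensional classes of all orders $2\leq k\leq\binom{n-3}{\lfloor(n-3)/2\rfloor}+1$;
\item[(b)] strictly defined non-trivial multigraded products of $3$-dimensional classes of all orders $2\leq k\leq2^{\lfloor n/2\rfloor}-6$.
\end{itemize}
Moreover, $\log_2\Mas(\zp)=n-O(\log n)$, and
$$
\binom{n-3}{\lfloor(n-3)/2\rfloor}+1\ \leq\ \Mas(\mathcal Z_{P^n_{Mas}})\ \leq\ 3\cdot2^{n-3}+n-3 .
$$
\end{theorem}
\begin{proof}
Statement (a) is Lemma~\ref{nestordinary}, and (b) follows from Lemma~\ref{nestladder} and Proposition~\ref{ladder}. The binomial coefficient has order of magnitude $2^n/\sqrt n$. The upper bounds follow from Proposition~\ref{upper}, since $\dim\mathcal Z_{P^n_{Mas}}=3\cdot2^{n-2}+2n-1$, and $\dim\zp<2^{n+1}+n$ in all three cases.
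\end{proof}

\section{Discussion}

The ordinary products of Theorem~\ref{main3}(a) take a single value in one multidegree. We do not claim that they are strictly defined, since their other components may vary. The strictly defined products in this paper are multigraded ones, formed from different classes.

\begin{prob}
Do simple polytopes of some fixed dimension carry strictly defined non-trivial ordinary Massey products of every order?
\end{prob}

The bounds in Theorem~\ref{mainnest} differ by a factor of order $\sqrt n$. The loss arises because the sets $I_p$ in Lemma~\ref{nestordinary} have to form an antichain.

\begin{prob}
Is $\Mas(\mathcal Z_{P^n_{Mas}})$ bounded below by a positive multiple of $2^n$?
\end{prob}

Finally, each of our inductions begins with a $4$-cycle in $K_P$ to which the identity~\eqref{square} is applied. Pogorelov polytopes have no $4$-belts, so the method does not extend the theorem of Zhuravleva~\cite{Zh} directly.

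\begin{prob}
Is $\Mas(\zp)$ unbounded on the class of Pogorelov polytopes?
\end{prob}

\end{document}
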